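\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cB}{\mathcal B}
\newcommand{\NE}{\mathcal N_{E_\infty-E}(\sH)}
\newcommand{\fr}[1]{\mathfrak{#1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

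\begin{document}

\title[Parabolic layers of arbitrary cross-section]
{Spectral asymptotics with a bounded remainder for generalized parabolic
layers of arbitrary cross-section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the eigenvalues of the Dirichlet Laplacian in a layer around a
hypersurface in $\R^{d+1}$ whose section at height $z$ is $z^{1/\alpha}\Gamma$,
where $\alpha>1$ and $\Gamma\subset\R^d$ is any smooth closed hypersurface.
Exner and Lotoreichik found the leading term of the counting function at the
threshold of the essential spectrum for rotationally symmetric layers in $\R^3$.
We remove the symmetry assumption and expand the counting function up to a
bounded remainder, which is optimal. The leading coefficient is a moment of the
negative eigenvalues of a Schr\"odinger operator on $\Gamma$. In the symmetric
case the known one-term formula has a bounded error exactly when $\alpha<3$. For
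$\alpha\ge3$ there is a second term, which depends on the width of the layer.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{State of the art and motivation}
Bending a layer of constant width can create eigenvalues of the Dirichlet
Laplacian below the essential spectrum \cite{DEK,CEK}. If the curvature decays
slowly, there may be infinitely many of them, and one would like to read off
their distribution from the geometry.

For conical layers the leading order is well understood. Circular cones were
treated in \cite{ET,DOR}. Ourmi\`eres-Bonafos and Pankrashkin \cite{OP} allowed an
arbitrary smooth cross-section and expressed the coefficient of the logarithmic
leading term through a curvature-induced operator on that cross-section; see
also \cite{EKP} for potentials concentrated near cones.

Less is known for parabolic layers. Exner and Lotoreichik \cite{EL} considered a
sufficiently thin layer of half-width $a$ around a surface of revolution in
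$\R^3$ given by $z=k|x|^\alpha$, $\alpha>1$, for large $|x|$. They proved that the
number of eigenvalues below $(\frac{\pi}{2a})^2-E$ is equivalent, as $E\to0^+$, to
\begin{equation}\label{eq:EL}
\mathsf g_{\alpha,k}(E):=\frac1{2\pi}\frac{\alpha k}{2^\alpha}\,
\sB\Big(\frac32,\frac{\alpha-1}2\Big)E^{-\frac{\alpha-1}2},
\end{equation}
where $\sB$ denotes the beta function. Their proof separates the angular variable
and gives no remainder estimate. To our knowledge this result has not been
improved since. For the elliptic paraboloid, for instance, a bound state exists
by \cite[Example~1]{CEK}, but we know of no counting asymptotics.

We extend the theorem of \cite{EL} in two directions. The cross-section, the
dimension and the width become arbitrary, and the error
$o(E^{-(\alpha-1)/2})$ is reduced to $O(1)$.

\subsection{Geometric setting}
Fix $d\ge2$, $\alpha>1$ and $a>0$. Let $\Gamma\subset\R^d$ be a compact connected
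embedded $C^\infty$ hypersurface without boundary, with principal curvatures
$\kappa_1,\dots,\kappa_{d-1}$, and put
\[
\Sigma:=\big\{(z^{1/\alpha}y,z)\colon y\in\Gamma,\ z\ge0\big\}\subset\R^{d+1}.
\]
By a \emph{generalized parabolic layer} we mean any open set $\cP\subset\R^{d+1}$
which coincides with $\{\dist(\cdot,\Sigma)<a\}$ outside some ball. For example,
$\Sigma$ may be the graph of any function that is positively homogeneous of degree
$\alpha$, and smooth and positive away from the origin. The layers of \cite{EL}
correspond to $d=2$ and the circle of radius $k^{-1/\alpha}$ centred at the origin.

\subsection{Definition of the operators}
Let $\sH$ be the Dirichlet Laplacian in $L^2(\cP)$, with form domain $H^1_0(\cP)$.
Two operators with compact resolvent will describe its spectrum. The first is
\begin{equation}\label{eq:K}
\sK:=-\Delta_\Gamma+\frac14\Big(\sum_i\kappa_i\Big)^2-\frac12\sum_i\kappa_i^2
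\qquad\text{in }L^2(\Gamma),
\end{equation}
the familiar effective Hamiltonian of a thin neighbourhood of $\Gamma$; see
e.g.\ \cite{KRT}. Its eigenvalues are denoted by $\mu_1\le\mu_2\le\cdots$. The
second is the Dirichlet Laplacian in the shell
\[
\mathcal G_r:=\{x\in\R^d\colon\dist(x,r\Gamma)<a\},
\]
with eigenvalues $\Lambda_1(r)\le\Lambda_2(r)\le\cdots$. Eigenvalues are always
repeated according to multiplicity.

\subsection{Notation and the main results}
We write $E_\infty:=(\frac\pi{2a})^2$, $\rho:=\frac{\alpha-1}2$ and
$t_-:=\max\{-t,0\}$. The rank of the spectral projection of $\sH$ for
$(-\infty,\lambda)$ is denoted by $\mathcal N_\lambda(\sH)$. The following facts
are of a standard kind.

\begin{prop}\label{prop:basic}
{\rm(i)} The essential spectrum of $\sH$ is $[E_\infty,\infty)$.

{\rm(ii)} If $\mu_j<0$, there is a complete asymptotic expansion
\[
E_\infty-\Lambda_j(r)\sim|\mu_j|r^{-2}+\sum_{l\ge1}\mu_{jl}\,a^{2l}r^{-2l-2},
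\qquad r\to\infty,
\]
whose coefficients $\mu_{jl}$ depend only on $\Gamma$.
\end{prop}

Define the action integral
\begin{equation}\label{eq:W}
\cW(E):=\frac1\pi\int_{z_0}^\infty\sum_{j\ge1}
\big(\Lambda_j(z^{1/\alpha})-E_\infty+E\big)_-^{1/2}\dd z,\qquad E>0.
\end{equation}
Here $z_0$ is a large constant, whose choice affects $\cW$ only by $O(1)$.

\begin{thm}\label{thm:main}
For every generalized parabolic layer there is a constant $\tau\in\R$ such that
\[
\NE=\cW(E)+\tau|\ln E|+O(1),\qquad E\to0^+ .
\]
If zero is not an eigenvalue of $\sK$, then $\tau=0$.
\end{thm}

To expand $\cW$, set the series in Proposition~\ref{prop:basic}\,(ii) equal to $t$
and invert it formally, obtaining
$r^\alpha=\sum_{l\ge0}c_{jl}\,a^{2l}t^{\,l-\alpha/2}$. Put
\begin{equation}\label{eq:cl}
c_l:=\sum_{j\colon\mu_j<0}c_{jl};\qquad\text{thus}\quad
c_0=\sum_{\mu_j<0}|\mu_j|^{\alpha/2},\quad
c_1=\frac\alpha2\sum_{\mu_j<0}|\mu_j|^{\alpha/2-2}\mu_{j1}.
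\end{equation}
We set $c_\rho:=0$ if $\rho$ is not an integer.

\begin{thm}\label{thm:exp}
If zero is not an eigenvalue of $\sK$, then, as $E\to0^+$,
\begin{equation}\label{eq:exp}
\NE=\frac1{2\pi}\sum_{0\le l<\rho}c_l\,a^{2l}\,
\sB\big(\tfrac12,\rho-l\big)E^{\,l-\rho}
+\frac{c_\rho a^{2\rho}}{2\pi}|\ln E|+O(1).
\end{equation}
Otherwise \eqref{eq:exp} holds after adding to its right-hand side a finite linear
combination of $|\ln E|$ and of powers $E^{-s}$ with $0<s\le\frac{\alpha-2}4$. In
all cases,
\[
\lim_{E\to0^+}E^{\frac{\alpha-1}2}\,\NE
=\frac1{2\pi}\,\sB\Big(\frac12,\frac{\alpha-1}2\Big)\sum_{\mu_j<0}|\mu_j|^{\alpha/2}.
\]
\end{thm}

\begin{cor}\label{cor:rad}
For the layers of \cite{EL}, with any $a>0$, put
$\mathsf c:=\frac{\alpha ka^2}{2^\alpha\pi}\big(1-\frac6{\pi^2}\big)$. Then
\[
\NE-\mathsf g_{\alpha,k}(E)=
\begin{cases}
O(1),&1<\alpha<3,\\
\mathsf c\,|\ln E|+O(1),&\alpha=3,\\
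\mathsf c\,\sB\big(\frac12,\frac{\alpha-3}2\big)E^{-\frac{\alpha-3}2}(1+o(1)),&\alpha>3.
\end{cases}
\]
For $\alpha=2$ the $j$-th eigenvalue of $\sH$ equals
$E_\infty-\frac{k^2}{64j^2}+O(j^{-3})$.
\end{cor}

\begin{remark}
The potential in \eqref{eq:K} is $-\frac14\kappa_1^2$ for $d=2$ and
$-\frac14(\kappa_1-\kappa_2)^2$ for $d=3$. A constant trial function therefore
gives $\mu_1<0$ for every $\Gamma\subset\R^2$ and for every non-spherical
$\Gamma\subset\R^3$. Whenever $\mu_1<0$, the discrete spectrum is infinite. The
remainder $O(1)$ is then optimal, since the counting function has infinitely many
integer jumps while the other terms are continuous. If $\mu_1>0$, the discrete
spectrum is finite.
\end{remark}

In the proof we regard $z$ as a slow variable and project onto finitely many
modes of the shell $\mathcal G_{z^{1/\alpha}}$, which we call channels. This is a
Born--Oppenheimer reduction (see \cite{LT} for a general framework), and the use
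of $\sK$ is modelled on \cite{OP}. Without symmetry the channels are coupled by
first-order terms of size $z^{-1}$, and estimating these in absolute value would
cost $|\ln E|$. We bring the coupling to a triangular form and show, by the matrix
Pr\"ufer method \cite[Chap.~10]{At} and a Liouville--Green integration by parts,
that its total effect is bounded. Channels with a potential of size $O(z^{-2})$ are
treated in the variable $\ln z$. The same variable was used by Hassell and
Marshall \cite{HM} to obtain a bounded remainder for Schr\"odinger operators with
inverse-square potentials.

\section{Preliminaries}
This section introduces coordinates on the layer, describes the low modes of the
shell, and proves counting lemmas for one-dimensional systems. All quadratic forms
are considered on real-valued functions. The positive constants $C,c$ do not depend
on $E$ or on $z_0$, which will be enlarged finitely many times. Terms $O(1)$ in
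counting formulas may depend on $z_0$.

\subsection{Curvilinear coordinates}\label{ssec:coord}
We abbreviate
\[
r:=z^{1/\alpha},\qquad\eps:=1/r,\qquad\sigma:=r/z .
\]
Thus $\eps\sigma=z^{-1}$, and both $\eps$ and $\sigma$ tend to zero as $z\to\infty$.
Let $\mathbf n$ be the outer unit normal of $\Gamma$, let $L=\mathrm d\mathbf n$ be
the Weingarten map, and put $M:=\Gamma\times(-a,a)$. With
$\hat h(y):=y\cdot\mathbf n(y)/\alpha$, the vector
\[
\nu=(1+\sigma^2\hat h^2)^{-1/2}(\mathbf n,-\sigma\hat h)
\]
is a unit normal of $\Sigma$ at $(ry,z)$. Define $\cL(z,y,u):=(ry,z)+u\nu$.

The dilated hypersurface $\eps(z_*)(\Sigma-(0,z_*))$ is parametrized by
$((1+\sigma(z_*)\zeta)^{1/\alpha}y,\zeta)$. As $z_*\to\infty$, it converges with all
derivatives on $|\zeta|\le2$ to the cylinder over $\Gamma$. Its part $|\zeta|\le1$
therefore has a tubular neighbourhood of radius independent of $z_*$, whereas the
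dilated half-width $a\eps(z_*)$ tends to zero. Moreover, two normal segments of
half-length $a$ can meet only if their base points are at most $2a$ apart. Hence,
for large $z_0$, the map $\cL$ embeds $[z_0-1,\infty)\times\overline M$, and
$\dist(\cL(z,y,u),\Sigma)=|u|$ there. The set
$\cP_1:=\cL((z_0,\infty)\times M)$ is contained in $\cP$, and
$\cP_0:=\cP\setminus\overline{\cP_1}$ is bounded.

\subsection{Low modes of the shell}
For small $|v|$ put $\phi_0(v,y):=\frac12\ln\det(I+vL(y))$, and let $\sK_v$ be the
operator in $L^2(\Gamma)$ with the form
\[
\fr k_v[\varphi]:=\int_\Gamma\Big(\big|(I+vL)^{-1}(\nabla\varphi-\varphi\nabla\phi_0)\big|^2
+\big(\partial_v^2\phi_0+(\partial_v\phi_0)^2\big)\varphi^2\Big)\dd y .
\]
Here $\nabla$ is the gradient on $\Gamma$. The coefficients are analytic in $v$,
and $\sK_0=\sK$.

For large $r$ we parametrize $\mathcal G_r$ by $ry+u\mathbf n(y)$, $(y,u)\in M$.
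With $v=\eps u$, the metric is $r^2(I+vL)^2\oplus1$ and the volume density is
$r^{d-1}e^{2\phi_0}$. Multiply functions by the square root of this density and use
the identity
\begin{equation}\label{eq:ibp}
\int_{-a}^a|\partial_u\varphi-\varphi\,\partial_u\phi|^2\dd u
=\int_{-a}^a\Big(|\partial_u\varphi|^2+\big(\partial_u^2\phi+(\partial_u\phi)^2\big)\varphi^2\Big)\dd u,
\qquad\varphi(\pm a)=0 .
\end{equation}
It follows that the numbers $\Lambda_j(r)-E_\infty$ are the eigenvalues of
\[
\sA_\eps:=-\partial_u^2-E_\infty+\eps^2\sK_{\eps u}\qquad\text{in }L^2(M)
\]
with Dirichlet conditions. We denote its form by $\fr a_\eps$, write
$\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and the norm of
$L^2(M)$, and put $\|\varphi\|_1^2:=\|\varphi\|^2+\|\nabla\varphi\|^2$. Let $n\ge0$ be
the number of non-positive eigenvalues of $\sK$. The next lemma is proved in
Appendix~\ref{app}.

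\begin{lem}\label{lem:modes}
Let $N\ge5$ be an integer. There are $\eps_0>0$, real functions $e_1,\dots,e_n$ of
$(\eps,y,u)$, smooth on $[0,\eps_0]\times\overline M$ and vanishing at $u=\pm a$, and
real-analytic functions $\ell_j(x)=\mu_jx+O(x^2)$ near $x=0$, such that for
$0<\eps\le\eps_0$:

{\rm(i)} the $e_j$ are orthonormal in $L^2(M)$, and
$\|\sA_\eps e_j-\ell_j(\eps^2)e_j\|\le C\eps^N$;

{\rm(ii)} $\fr a_\eps[\varphi]\ge c\,\eps^2\|\varphi\|_1^2$ for all
$\varphi\in H^1_0(M)$ orthogonal to $e_1,\dots,e_n$.
\end{lem}

By (i), for $\varphi$ as in (ii) we have
\[
\fr a_\eps\Big[\sum_jf_je_j+\varphi\Big]=\sum_j\ell_j(\eps^2)f_j^2+\fr a_\eps[\varphi]
+O(\eps^N)\big(|f|^2+\|\varphi\|^2\big).
\]
Since $\ell_j(\eps^2)\le C\eps^4$, the min-max principle shows that the $n$ lowest
eigenvalues of $\sA_\eps$ are $\ell_j(\eps^2)+O(\eps^N)$, up to order, and that the
others are positive. By analyticity, the order of the numbers $\ell_j(\eps^2)$ is
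fixed for small $\eps$. As $N$ is arbitrary, this proves
Proposition~\ref{prop:basic}\,(ii). The powers of $a$ come from the scaling
$\Lambda_j(r;a)=a^{-2}\Lambda_j(r/a;1)$.

From now on we fix $N\ge4\alpha$, so that $\eps^N\le z^{-4}$, and put
$\lambda_j(z):=\ell_j(z^{-2/\alpha})$. The inequality
$|s_-^{1/2}-t_-^{1/2}|\le|s-t|^{1/2}$ gives
\begin{equation}\label{eq:Wj}
\cW(E)=\sum_{j=1}^n\cW_j(E)+O(1),\qquad
\cW_j(E):=\frac1\pi\int_{z_0}^\infty(\lambda_j+E)_-^{1/2}\dd z .
\end{equation}

\subsection{Auxiliary one-dimensional systems}
Let $\fr w$ be an integral quadratic form in $f$ and $f'$, where $f$ takes values in
$\R^n$. For an open interval $J$ we denote by $\ind_J\fr w$ the maximal dimension of
a space of boundedly supported functions in $H^1_0(J;\R^n)$ on which $\fr w$ is
negative definite. The subscript is omitted if $J=(z_0,\infty)$. If a point cuts $J$
into $J_1$ and $J_2$, then
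\begin{equation}\label{eq:cut}
\ind_{J_1}\fr w+\ind_{J_2}\fr w\le\ind_J\fr w\le\ind_{J_1}\fr w+\ind_{J_2}\fr w+n,
\end{equation}
because vanishing at that point amounts to $n$ linear conditions.

Let $J=(z_1,z_2)$ be bounded. Let $p,q,A$ be smooth real $n\times n$ matrices on
$\overline J$, with $p,q$ symmetric and $p>0$. Consider the form
\begin{equation}\label{eq:w}
\fr w[f]=\int_J\big(p(f'-Af)\cdot(f'-Af)-qf\cdot f\big)\dd z
\end{equation}
and its Hamiltonian system
\begin{equation}\label{eq:ham}
F'=AF+p^{-1}P,\qquad P'=-qF-A^\top P .
\end{equation}
A \emph{conjoined basis} is a solution in real $n\times n$ matrices with $F^\top P$
symmetric and $F^\top F+P^\top P>0$. We use two classical facts about the number
$\sum_{z\in J}\dim\ker F(z)$; see \cite[Chap.~V]{Re}. By the Morse index theorem it
equals $\ind_J\fr w$ if $F(z_1)=0$. By the separation theorem its values for any
two conjoined bases differ by at most $n$.

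\begin{lem}\label{lem:phase}
Let $(F,P)$ be a conjoined basis and $D$ a smooth positive diagonal matrix on
$\overline J$. Then $W:=D^{-1}P+\ii DF$ is invertible, $U:=\overline WW^{-1}$ is
unitary, and a continuous branch $\theta$ of $\arg\det W$ satisfies
\[
\big|\ind_J\fr w-\pi^{-1}(\theta(z_2)-\theta(z_1))\big|\le2n .
\]
\end{lem}

\begin{proof}
The matrix $W^*W=P^\top D^{-2}P+F^\top D^2F$ is real and positive definite, which
gives the first two claims. Since $U-I=-2\ii DFW^{-1}$, we have
$\ker(U-I)=W\ker F$. If $F\xi=0$ at some point, $\xi\ne0$ and $\zeta=W\xi$, then at
that point
\[
\zeta^*U'\zeta=\zeta^*(\overline W{}'-W')\xi=-2\ii\,(P\xi)^*p^{-1}P\xi .
\]
By first-order perturbation theory, the eigenvalues of $U$ pass through $1$ only
clockwise, and with non-zero speed. As $\det U=e^{-2\ii\theta}$, the number
$\sum_{z\in J}\dim\ker F(z)$ of passages differs from
$(\theta(z_2)-\theta(z_1))/\pi$ by at most $n$.
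\end{proof}

\begin{lem}\label{lem:wkb}
Suppose that $p$ and $q$ are diagonal and positive. Put
\[
\Omega=\diag(\omega_j):=(qp^{-1})^{1/2},\quad D:=(pq)^{1/4},\quad
G:=D'D^{-1}+DAD^{-1},\quad S_{ij}:=\frac{G_{ij}+G_{ji}}{2(\omega_i+\omega_j)} .
\]
Then, with a constant $C_n$ depending only on $n$,
\[
\Big|\ind_J\fr w-\frac1\pi\int_J\tr\Omega\dd z\Big|
\le C_n\Big(1+\sup_J|S|+\int_J\big(|S'|+|S||G|\big)\dd z\Big).
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:phase} with this $D$. The matrices $X=DF$ and $Y=D^{-1}P$ satisfy
$X'=GX+\Omega Y$ and $Y'=-\Omega X-G^\top Y$. Hence
$W'=(\ii\Omega+G_{\rm a})W-G_{\rm s}\overline W$, where $G_{\rm s}$ and $G_{\rm a}$ are
the symmetric and antisymmetric parts of $G$. Since $U$ is unitary, we obtain
\[
\theta'=\tr\Omega-\operatorname{Im}\tr(G_{\rm s}U),\qquad
U'=-\ii(\Omega U+U\Omega)+O(|G|).
\]
By the definition of $S$ we have $G_{\rm s}=\Omega S+S\Omega$, and so
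\[
\tr(G_{\rm s}U)=\tr\big(S(\Omega U+U\Omega)\big)
=\ii\big(\tr(SU)\big)'+O\big(|S'|+|S||G|\big).
\]
Integration over $J$ completes the proof.
\end{proof}

For turning points we need the scalar Bohr--Sommerfeld count in a uniform version.

\begin{lem}\label{lem:turn}
Fix a bounded interval $J$ and $C_0\ge1$. Let $V\in C^\infty(\overline J)$ satisfy
$V\ge-C_0$, $C_0^{-1}\le|V'|\le C_0$ and $|V''|\le C_0$, and let $|s|\le C_0$. Then,
as $h\to0^+$, uniformly in $V$ and $s$,
\[
\ind_J\int_J\big(h^2(1+sh)|f'|^2+(V+sh)f^2\big)\dd x
=\frac1{\pi h}\int_JV_-^{1/2}\dd x+O(1).
\]
\end{lem}

\begin{proof}
Let $s=0$ first. As $V$ is monotone, the levels $0$ and $-h^{2/3}$ cut $J$ into at
most three intervals, and we use \eqref{eq:cut}. Where $V>0$, both the index and the
integral vanish. The interval where $-h^{2/3}<V<0$ has length $O(h^{2/3})$. Comparison
with a constant potential shows that it contributes $O(1)$ to both sides. Where
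$V<-h^{2/3}$, apply Lemma~\ref{lem:wkb} with $p=1$, $q=|V|/h^2$ and $A=0$. There
\[
|S|\le Ch|V|^{-3/2}\le C,\qquad|S'|+|S||G|\le Ch|V|^{-5/2},
\]
and the last function has a bounded integral because $|V'|\ge C_0^{-1}$.

For general $s$, apply this result to $h\sqrt{1+sh}$ and $V+sh$. The function
$t\mapsto\int_J(V+t)_-^{1/2}\dd x$ is uniformly Lipschitz on $[-1,1]$, as one sees by
taking $V$ as the integration variable. Thus the main term changes by $O(1)$.
\end{proof}

The last lemma concerns systems whose coefficients converge exponentially fast.

\begin{lem}\label{lem:const}
Let $A$ and $q=q^\top$ be constant real matrices. For $\gamma\in\R$ and $\eta>0$ put
\[
\fr t_{\gamma,\eta}[f]:=\int\Big(|f'-Af|^2-qf\cdot f
+\gamma e^{-\eta x}\big(|f'-Af|^2+|f|^2\big)\Big)\dd x .
\]
There is $\tau_0=\tau_0(A,q)=\tau_0(-A,q)\ge0$ with the following property. For all
$\gamma,\eta$ there is $x_1>0$ such that
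$\ind_J\fr t_{\gamma,\eta}=\tau_0|J|+O(1)$, uniformly over bounded intervals
$J\subset(x_1,\infty)$.
\end{lem}

\begin{proof}
For $\gamma=0$ the index is a non-decreasing function $\iota(|J|)$ of the length, and
by reflection it is the same for $A$ and $-A$. By \eqref{eq:cut}, $\iota$ is
superadditive and $\iota+n$ is subadditive. Therefore
$\tau_0:=\lim_{t\to\infty}\iota(t)/t$ exists, and $\iota(t)\le\tau_0t\le\iota(t)+n$.

On $x>0$ the form $\fr t_{\gamma,\eta}$ lies between the forms
$\fr t_{\pm|\gamma|,\eta'}$ whenever $0<\eta'\le\eta$, so we are free to decrease
$\eta$. The matrix of the system \eqref{eq:ham} is $\mathcal H(e^{-\eta x})$, where
\[
\mathcal H(s)=\begin{pmatrix}A&(1+\gamma s)^{-1}I\\ \gamma sI-q&-A^\top\end{pmatrix}.
\]
Choose $\eta$ so that no two eigenvalues of $\mathcal H(0)$ differ by a non-zero
integer multiple of $\eta$. In the variable $s=e^{-\eta x}$ the system then has a
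non-resonant singularity of the first kind at $s=0$. By Frobenius' theorem
\cite[Chap.~4, Thm.~4.1]{CL}, it has a fundamental matrix
$T(e^{-\eta x})e^{x\mathcal H(0)}$, where $T$ is the unique solution, analytic near
zero, of
\[
-\eta sT'(s)=\mathcal H(s)T(s)-T(s)\mathcal H(0),\qquad T(0)=I .
\]
With the standard symplectic matrix $\mathcal J$ we have
$\mathcal H^\top=-\mathcal J\mathcal H\mathcal J^{-1}$. Hence
$\mathcal J^{-1}(T^\top)^{-1}\mathcal J$ solves the same problem. By uniqueness, $T(s)$
is real and symplectic for real $s$.

Consequently $T(e^{-\eta x})$ maps a conjoined basis $(F_0,P_0)$ for $\gamma=0$ to a
conjoined basis $(F,P)$ of the perturbed system. Put $W_0=P_0+\ii F_0$ and
$W=P+\ii F$. From $|W_0\xi|^2=|F_0\xi|^2+|P_0\xi|^2$ we get, in operator norm,
\[
|WW_0^{-1}-I|\le\sqrt2\,|T(e^{-\eta x})-I|<1
\]
for large $x$. Thus the continuous arguments of $\det W$ and $\det W_0$ differ by a
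bounded function. Lemma~\ref{lem:phase} with $D=I$ now reduces the claim to the case
$\gamma=0$.
\end{proof}

\section{Straightening of the layer}\label{sec:str}
In this section $R$ stands for any scalar, vector or matrix coefficient that is a
smooth function of $(\sigma^2,v,y)$ near $\sigma^2=v=0$, evaluated at
$\sigma=\sigma(z)$ and $v=\eps(z)u$. Such coefficients are bounded for large $z$, and
their class is preserved by $z\partial_z$, $\nabla$ and $\eps^{-1}\partial_u$. A prime
denotes $\partial_z$.

\begin{lem}\label{lem:str}
Let $e^{2\phi}\dd z\dd y\dd u$ be the Euclidean volume element in the coordinates
$\cL$. For $\Psi\in H^1_0(\cP)$ with bounded support put $\psi:=e^\phi\,\Psi\circ\cL$.
Then $\int_{\cP_1}(|\operatorname{grad}\Psi|^2-E_\infty\Psi^2)$ equals
\begin{equation}\label{eq:q}
\fr q[\psi]:=\int_{z_0}^\infty\Big(\|\psi'\|^2+\fr a_\eps[\psi]
+\frac2z\langle\psi',\cB\psi\rangle+\frac1{z^2}\fr c[\psi]
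+\sigma^2\langle R\psi',\psi'\rangle\Big)\dd z .
\end{equation}
Here $\cB=R\cdot\nabla+R$, and $\fr c[\psi]$ is the integral over $M$ of a quadratic
form in $(\psi,\nabla\psi)$ with coefficients of type $R$.
\end{lem}

\begin{proof}
We split vectors according to $\R^{d+1}=\R^d\times\R$. Note that
$u\sigma'=(\frac1\alpha-1)v\sigma^2$ and $\partial_\sigma\nu=(\sigma R,R)$. For
$\xi\in T_y\Gamma$ we obtain
\[
\partial_z\cL=(\sigma R,\,1+\sigma^2R),\qquad
\mathrm d_y\cL(\eps\xi)=\big((I+vL)\xi+\sigma^2R\xi,\ \sigma R\xi\big).
\]
The unit vector $\partial_u\cL=\nu$ is orthogonal to both. Let $(\xi_i)$ be an
orthonormal basis of $T_y\Gamma$, and let $\mathbf g$ be the Gram matrix of the frame
$(\partial_z,\eps\xi_i)$. Taking Schur complements, we find
\[
\mathbf g^{\pm1}=\begin{pmatrix}1+\sigma^2R&\sigma R\\
\sigma R&(I+vL)^{\pm2}+\sigma^2R\end{pmatrix},\qquad
\phi=\frac{d-1}2\ln r+\phi_0(v,y)+\sigma^2R .
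\]
In particular $\phi'=R/z$, $\nabla\phi=\nabla\phi_0+\sigma^2R$, and
\[
\partial_u^2\phi+(\partial_u\phi)^2
=\eps^2\big(\partial_v^2\phi_0+(\partial_v\phi_0)^2+\sigma^2R\big).
\]
Furthermore,
\[
e^{2\phi}|\operatorname{grad}\Psi|^2
=\mathbf g^{-1}\zeta\cdot\zeta+|\partial_u\psi-\psi\,\partial_u\phi|^2,
\qquad\zeta:=\big(\psi'-\phi'\psi,\ \eps(\nabla\psi-\psi\nabla\phi)\big).
\]
Expanding this and using \eqref{eq:ibp} and $\eps\sigma=z^{-1}$, we arrive at
\eqref{eq:q}.
\end{proof}

\section{Bracketing lemma}
We now compare $\sH$ with a system of $n$ ordinary differential operators. The error
of the comparison is measured by the form
\[
\fr r[f]:=\int_{z_0}^\infty\sigma^2\big(|f'|^2+z^{-2}|f|^2\big)\dd z .
\]

\begin{lem}\label{lem:bra}
There are real $n\times n$ matrices $B(z)$ and $V(z)=V(z)^\top$, given by functions of
$(\eps,\sigma^2)$ that are smooth up to $(0,0)$, such that the form
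\begin{equation}\label{eq:h}
\fr h_E[f]:=\int_{z_0}^\infty\Big(|f'|^2+\frac2z\,f'\cdot Bf+\frac1{z^2}Vf\cdot f
+\sum_{j=1}^n(\lambda_j+E)f_j^2\Big)\dd z
\end{equation}
satisfies, for every sufficiently large $z_0$ and uniformly in $E>0$,
\[
\ind(\fr h_E+C\fr r)\le\NE\le\ind(\fr h_E-C\fr r)+O(1).
\]
\end{lem}

\begin{proof}
Evaluate the functions $e_j$ at $\eps=\eps(z)$ and put $\dot e_j:=z\partial_ze_j$. These
are again smooth in $(\eps,y,u)$. Decompose
\[
\psi=\psi_\parallel+\psi_\perp,\qquad\psi_\parallel:=\sum_jf_je_j,\qquad
f_j(z):=\langle\psi(z,\cdot),e_j\rangle ,
\]
so that $\psi_\parallel'=\sum_j(f_j'e_j+z^{-1}f_j\dot e_j)$.

\smallskip\noindent\emph{Step 1: the lower bound.}
Put $B_{ij}:=\langle e_i,\dot e_j+\cB e_j\rangle$ and define $V$ by
\[
Vf\cdot f:=\Big\|\sum_jf_j\dot e_j\Big\|^2
+2\sum_{i,j}f_if_j\langle\dot e_i,\cB e_j\rangle+\fr c\Big[\sum_jf_je_j\Big].
\]
Formula \eqref{eq:q}, Lemma~\ref{lem:modes}\,(i) and $\eps^N\le\sigma^2z^{-2}$ give
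\begin{equation}\label{eq:par}
\big|\fr q[\psi_\parallel]-\fr h_0[f]\big|\le C\fr r[f].
\end{equation}
The functions $\psi_\parallel$ with $f(z_0)=0$ and bounded support correspond to
elements of $H^1_0(\cP)$. The lower bound thus follows from the min-max principle.

\smallskip\noindent\emph{Step 2: the orthogonal component.}
Let $\psi$ come from $\Psi\in C_0^\infty(\cP)$, and assume $f(z_0)=0$. Put
$\mathcal E^2:=\|\psi_\perp'\|^2+\eps^2\|\psi_\perp\|_1^2$. On $\psi_\perp$, the last
three terms of the integrand in \eqref{eq:q} are $O(\sigma\mathcal E^2)$. For large
$z_0$, Lemma~\ref{lem:modes}\,(ii) therefore yields
\begin{equation}\label{eq:perp}
\fr q[\psi_\perp]\ge c\int_{z_0}^\infty\mathcal E^2\dd z .
\end{equation}
In the bilinear expression $\fr q[\psi_\parallel,\psi_\perp]$, the terms containing
$\psi_\perp'$ are
\[
\sum_jf_j'\langle e_j,\psi_\perp'\rangle
+\frac1z\sum_jf_j\langle\dot e_j+\cB e_j,\psi_\perp'\rangle
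+\sigma^2\langle R\psi_\parallel',\psi_\perp'\rangle .
\]
In the first sum we use
$\langle e_j,\psi_\perp'\rangle=-z^{-1}\langle\dot e_j,\psi_\perp\rangle$. The second
sum we integrate by parts in $z$, and no boundary term appears because $f(z_0)=0$.
After this, both sums are bounded by $Cz^{-1}(|f'|+z^{-1}|f|)\|\psi_\perp\|_1$. The same
bound holds for the terms without $\psi_\perp'$; for
$\fr a_\eps[\psi_\parallel,\psi_\perp]$ it follows from Lemma~\ref{lem:modes}\,(i).
Since $z^{-1}=\sigma\eps$, we get
\[
\big|\fr q[\psi_\parallel,\psi_\perp]\big|
\le C\int_{z_0}^\infty\sigma\big(|f'|+z^{-1}|f|\big)\mathcal E\dd z .
\]
Combining this with \eqref{eq:par}, \eqref{eq:perp} and Young's inequality, we obtain
\begin{equation}\label{eq:low}
\fr q[\psi]+E\int_{z_0}^\infty\|\psi\|^2\dd z\ge\fr h_E[f]-C\fr r[f].
\end{equation}

\smallskip\noindent\emph{Step 3: the bounded part.}
The restrictions of functions in $C_0^\infty(\cP)$ to $\cP_0$, with the $H^1$ norm,
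embed compactly in $L^2(\cP_0)$. Indeed, a cut-off in $z$ splits each of them into an
element of $H^1_0(\cP_0)$ and an $H^1$ function on the Lipschitz collar
$\cL((z_0-1,z_0)\times M)$. Hence there is a subspace of $C_0^\infty(\cP)$ of finite
codimension, independent of $E$, on which $f(z_0)=0$ and
$\int_{\cP_0}(|\operatorname{grad}\Psi|^2-E_\infty\Psi^2)\ge0$. On this subspace,
\eqref{eq:low} bounds the form of $\sH-E_\infty+E$ from below by
$(\fr h_E-C\fr r)[f]$. As $C_0^\infty(\cP)$ is a form core, the upper bound follows.
\end{proof}

Let $m_j\in\{1,2,\dots,\infty\}$ be the order of vanishing of $\ell_j$ at zero. Thus
$m_j=1$ if and only if $\mu_j<0$. Put $\beta_j:=m_j/\alpha$, and number the channels so
that $\beta_1\le\dots\le\beta_n$. We may assume that
\begin{equation}\label{eq:tri}
B_{ij}=0\qquad\text{for }i\le j .
\end{equation}
To see this, let $B^{\rm s}$ be the symmetric matrix which agrees with $B$ for $i\le j$.
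Then
\[
\int2z^{-1}f'\cdot B^{\rm s}f\dd z=-\int(z^{-1}B^{\rm s})'f\cdot f\dd z ,
\]
and $z^2(z^{-1}B^{\rm s})'$ is smooth in $(\eps,\sigma^2)$, so this term can be included
in $V$.

We call the channel $j$ \emph{semiclassical} if $\beta_j<1$, and \emph{critical}
otherwise. Critical channels can occur only if zero is an eigenvalue of $\sK$. For a
semiclassical channel put $w_j:=z^{-\beta_j}$. Then $\lambda_j/w_j^2$ is an analytic
function of $\eps^2$ that does not vanish at zero. In particular, for large $z$,
\begin{equation}\label{eq:symb}
|\lambda_j|\asymp w_j^2,\qquad|\lambda_j'|\asymp z^{-1}w_j^2,\qquad
|\lambda_j''|\le Cz^{-2}w_j^2 ,
\end{equation}
where $\asymp$ denotes two-sided bounds with positive constants.

Fix $\eta\in(0,1)$ so small that $2\eta\le1-\beta_j$ for all semiclassical $j$, and that
$\sigma^2$, $B$, $V$ and the functions $z^2\lambda_j$ with critical $j$ approach their
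limits at the rate $O(z^{-\eta})$. For semiclassical $j$ put
$\delta_j:=z^{-1-\eta}/w_j$. Comparing exponents, we find for $z\ge1$ that
\begin{equation}\label{eq:delta}
\sigma^2\le(zw_j)^{-2}\le\delta_j\le(zw_j)^{-1}\le z^{-2\eta},\qquad
z^{\eta-2}\le\delta_jw_j^2 .
\end{equation}
Write $f=(g,\tilde g)$, where $g$ and $\tilde g$ collect the semiclassical and the
critical components. Let $\tilde B$ and $\tilde V$ be the limits at infinity of the
critical diagonal blocks of $B$ and of $V+z^2\diag(\lambda_j)$. Define
\begin{align*}
\fr l_E[g]&:=\int\Big(|g'|^2+\frac2z\sum_{i>j}B_{ij}g_i'g_j
+\sum_j(\lambda_j+E)g_j^2\Big)\dd z,\\
\fr s_E[\tilde g]&:=\int\Big(|\tilde g'|^2+\frac2z\,\tilde g'\cdot\tilde B\tilde g
+\frac1{z^2}\tilde V\tilde g\cdot\tilde g+E|\tilde g|^2\Big)\dd z,
\end{align*}
and the error forms
\[
\fr e[g]:=\int\sum_j\delta_j\big(|g_j'|^2+w_j^2g_j^2\big)\dd z,\qquad
\tilde{\fr e}[\tilde g]:=\int z^{-\eta}\big(|\tilde g'|^2+z^{-2}|\tilde g|^2\big)\dd z .
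\]
By \eqref{eq:tri}, the terms of \eqref{eq:h} which couple $g$ with $\tilde g$ do not
contain $g'$. They are bounded by
\[
Cz^{-1}|g|\big(|\tilde g'|+z^{-1}|\tilde g|\big)
\le Cz^{\eta-2}|g|^2+Cz^{-\eta}\big(|\tilde g'|^2+z^{-2}|\tilde g|^2\big).
\]
In view of \eqref{eq:delta}, the two groups of channels decouple in the following sense:
\begin{equation}\label{eq:split}
\big|\fr h_E[f]-\fr l_E[g]-\fr s_E[\tilde g]\big|+\fr r[f]
\le C\big(\fr e[g]+\tilde{\fr e}[\tilde g]\big).
\end{equation}

\section{Asymptotics for the semiclassical channels}
This section contains the main estimate. It shows that neither the coupling nor the
error form changes the count by more than a constant.

\begin{prop}\label{prop:semi}
For every $\gamma\in\R$ and every sufficiently large $z_0$,
\[
\ind(\fr l_E+\gamma\fr e)=\sum_{j\colon\beta_j<1}\cW_j(E)+O(1),\qquad E\to0^+ .
\]
\end{prop}

\begin{proof}
All indices in this proof are semiclassical. Note that $w_i\le w_j$ for $i>j$.

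\smallskip\noindent\emph{Step 1: partition of the half-line.}
Put $Z_j:=E^{-1/(2\beta_j)}$, so that $E/w_j^2=(z/Z_j)^{2\beta_j}$. Since
$\lambda_j/w_j^2$ has a non-zero limit, we can fix $b>1$ such that
\begin{equation}\label{eq:away}
|\lambda_j+E|\ge cw_j^2\qquad\text{for }z\ge z_0,\ z\notin(Z_j/b,bZ_j).
\end{equation}
For small $E$ the \emph{turning zones} $(Z_j/b,bZ_j)$ lie in $(z_0,\infty)$, and any two
of them are equal or disjoint. Their endpoints cut the half-line into at most $2n+1$
intervals. By \eqref{eq:cut} it suffices to prove, for each of these intervals $J$, that
\begin{equation}\label{eq:goal}
\ind_J(\fr l_E+\gamma\fr e)=\frac1\pi\sum_j\int_J(\lambda_j+E)_-^{1/2}\dd z+O(1).
\end{equation}

\smallskip\noindent\emph{Step 2: turning zones.}
Let $J=(Z/b,bZ)$ be a turning zone. Put $h_j:=Z^{\beta_j-1}$, which tends to zero with
$E$. On $J$ we have $\delta_j\le(zw_j)^{-1}\le Ch_j$ and, for $i>j$,
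\[
\frac2z|g_i'g_j|\le\frac{|g_i'|^2}{zw_i}+\frac{w_i}z\,g_j^2
\le Ch_i|g_i'|^2+Ch_jZ^{-2\beta_j}g_j^2 .
\]
Thus $\fr l_E+\gamma\fr e$ lies between two direct sums of scalar forms. After the
substitution $z=Zx$, their summands are positive multiples of
\[
\int_{1/b}^b\big(h_j^2(1\pm Ch_j)|\partial_xg_j|^2+(V_j\pm Ch_j)g_j^2\big)\dd x,\qquad
V_j(x):=Z^{2\beta_j}\big(\lambda_j(Zx)+E\big).
\]
By \eqref{eq:symb}, every $V_j$ satisfies the assumptions of Lemma~\ref{lem:turn}
uniformly in $E$. Since
$h_j^{-1}\int_{1/b}^b(V_j)_-^{1/2}\dd x=\int_J(\lambda_j+E)_-^{1/2}\dd z$, we obtain
\eqref{eq:goal}.

\smallskip\noindent\emph{Step 3: removal of closed channels.}
Now let $J$ be one of the remaining intervals. By \eqref{eq:away} and \eqref{eq:symb},
each channel is either \emph{closed}, meaning $\lambda_j+E\ge cw_j^2$ on $J$, or
\emph{open}, meaning $-(\lambda_j+E)\asymp w_j^2$ on $J$. Let $i>j$ and $t>0$. By
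\eqref{eq:delta}, we have the two bounds
\[
\frac2z|g_i'g_j|\le t|g_i'|^2+t^{-1}\delta_jw_j^2g_j^2,\qquad
\frac2z|g_i'g_j|\le tw_j^2g_j^2+t^{-1}\delta_i|g_i'|^2 .
\]
For the second one we used $(zw_j)^{-2}\le(zw_i)^{-2}\le\delta_i$. Apply the first bound
if $i$ is closed, and the second if $i$ is open and $j$ is closed. Choose $t$ small, and
then $z_0$ large so that all $\delta_j$ are small. The total contribution of the closed
components is then non-negative. Hence, for some $\gamma'$ independent of $E$ and $z_0$,
\[
(\fr l_E+\gamma\fr e)[g]\ge(\fr l_E+\gamma'\fr e)[g^{\rm op}],
\]
where $g^{\rm op}$ is obtained from $g$ by setting the closed components equal to zero.
This bounds the index from above, and restriction to $g=g^{\rm op}$ bounds it from
below. Closed channels do not contribute to the right-hand side of \eqref{eq:goal}. It
therefore remains to prove \eqref{eq:goal}, with an arbitrary $\gamma$, for the system
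formed by the open channels. The unbounded interval has no open channels, so we may
assume that $J$ is bounded.

\smallskip\noindent\emph{Step 4: open channels.}
Let $A$ be the open diagonal block of $-B/z$. Completing the square and using
$z^{-2}\le\delta_jw_j^2$, we enclose the form between two forms \eqref{eq:w} with this
$A$ and the diagonal coefficients
\[
p_j=1\pm C\delta_j,\qquad q_j=-(\lambda_j+E)\mp C\delta_jw_j^2 .
\]
For large $z_0$ we have $p_j\asymp1$ and $q_j\asymp w_j^2$. Moreover,
$|p_j^{(l)}|\le Cz^{-l}p_j$ and $|q_j^{(l)}|\le Cz^{-l}q_j$ for $l=1,2$. In the notation
of Lemma~\ref{lem:wkb}, $\omega_j\asymp w_j$ and $D_{jj}\asymp w_j^{1/2}$. By
\eqref{eq:tri}, the entry $D_{ii}A_{ij}/D_{jj}$ vanishes unless $i>j$, and in that case
$D_{ii}/D_{jj}\le C$. Consequently $|G|\le Cz^{-1}$ and $|G'|\le Cz^{-2}$. Together with
$(zw_j)^{-1}\le z^{-2\eta}$, this gives
\[
|S|\le Cz^{-2\eta},\qquad|S'|+|S||G|\le Cz^{-1-2\eta}.
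\]
The error in Lemma~\ref{lem:wkb} is therefore bounded uniformly in $E$. Finally,
\[
\big|\omega_j-(\lambda_j+E)_-^{1/2}\big|\le C\delta_jw_j=Cz^{-1-\eta},
\]
which is integrable at infinity. This proves \eqref{eq:goal}.
\end{proof}

\section{Asymptotics for the critical channels}
The critical channels contribute at most a logarithmic term.

\begin{prop}\label{prop:crit}
There is $\tau_0\ge0$ such that, for every $\gamma\in\R$ and every sufficiently large
$z_0$,
\[
\ind(\fr s_E+\gamma\tilde{\fr e})=\tfrac12\tau_0|\ln E|+O(1),\qquad E\to0^+ .
\]
\end{prop}

\begin{proof}
Substitute $z=e^x$ and $\tilde g(z)=z^{1/2}f(x)$, and put $X:=\frac12|\ln E|$. The form
$\fr s_0$ acquires constant coefficients. It becomes the form $\fr t_{0,\eta}$ of
Lemma~\ref{lem:const} with $A=-\tilde B-\frac12I$ and
$q=\tilde B^\top\tilde B-\tilde V$. We take $\tau_0=\tau_0(A,q)$. Furthermore,
\[
E\int|\tilde g|^2\dd z=\int e^{2(x-X)}|f|^2\dd x,\qquad
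\tilde{\fr e}[\tilde g]\le C\int e^{-\eta x}\big(|f'-Af|^2+|f|^2\big)\dd x .
\]
Take a large constant $x_1>\ln z_0$, and cut the half-line at $x_1$, $X/2$, $X-x_1$ and
$X+x_1$. On $(X+x_1,\infty)$ the form is non-negative. The intervals $(\ln z_0,x_1)$ and
$(X-x_1,X+x_1)$ contribute $O(1)$: they have fixed lengths, the coefficients are bounded
there, and the coefficient of $|f'|^2$ is at least $\frac12$.

On $(x_1,X/2)$ we have $e^{2(x-X)}\le e^{-\eta x}$, so the form lies between
$\fr t_{-C,\eta}$ and $\fr t_{C,\eta}$. On $(X/2,X-x_1)$ both exponentials are at most
$e^{-\eta(X-x)}$. There the same enclosure holds after the reflection $x\mapsto X-x$,
which replaces $A$ by $-A$. By Lemma~\ref{lem:const}, each of these two intervals
contributes $\tau_0X/2+O(1)$. The claim follows from \eqref{eq:cut}.
\end{proof}

\section{Proofs of the main results}
We first evaluate the integrals $\cW_j$ in \eqref{eq:Wj}. If $\ell_j(x)\ge0$ for small
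$x>0$, then $\cW_j=0$. Otherwise $-\lambda_j$ decreases on $(z_0,\infty)$ from some
$t_0>0$ to zero. The function $(-\ell_j(x))^{1/m_j}$ extends analytically to $x=0$ and has
a simple zero there. Hence the inverse function of $-\lambda_j$ has the form
\begin{equation}\label{eq:inv}
z_j(t)=t^{-\frac\alpha{2m_j}}\,b_j\big(t^{1/m_j}\big)
\end{equation}
with $b_j$ analytic near zero. By Fubini's theorem,
\[
\cW_j(E)=\frac1{2\pi}\int_E^{t_0}\frac{z_j(t)-z_0}{\sqrt{t-E}}\dd t .
\]
As $E\to0^+$, we have
\begin{equation}\label{eq:beta}
\int_E^{t_0}\frac{t^{-s-1/2}}{\sqrt{t-E}}\dd t=
\begin{cases}
\sB(\frac12,s)E^{-s}+O(1),&s>0,\\
|\ln E|+O(1),&s=0,\\
O(1),&s<0.
\end{cases}
\end{equation}
Expand $b_j$ by Taylor's formula until the remainder falls under the third case. Up to
$O(1)$, the function $\cW_j$ is then a finite linear combination of the integrals
\eqref{eq:beta} with
\begin{equation}\label{eq:s}
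s=\frac{\alpha-2l}{2m_j}-\frac12\ge0,\qquad l=0,1,\dots
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemma~\ref{lem:bra} with \eqref{eq:split}, and apply
Propositions~\ref{prop:semi} and~\ref{prop:crit} with $\gamma=\pm C$. This gives
\[
\NE=\sum_{j\colon\beta_j<1}\cW_j(E)+\tfrac12\tau_0|\ln E|+O(1).
\]
A critical channel has $m_j\ge\alpha$, so only $s=0$ can occur in \eqref{eq:s}. Thus
$\cW_j=\tau_j|\ln E|+O(1)$ for some $\tau_j$. By \eqref{eq:Wj}, the theorem holds with
$\tau=\frac12\tau_0-\sum_{\beta_j\ge1}\tau_j$. If zero is not an eigenvalue of $\sK$, there
are no critical channels, and $\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
If $\mu_j<0$, then $m_j=1$ and \eqref{eq:s} reads $s=\rho-l$. For $l\le\rho$ the $l$-th
Taylor coefficient of $b_j$ depends only on the expansion of $\ell_j(\eps^2)$ up to the
order $2l+2\le\alpha+1<N$. Up to the numbering of these channels, it therefore equals
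$c_{jl}a^{2l}$. By \eqref{eq:beta}, these channels produce the terms displayed in
\eqref{eq:exp}. If $\mu_j=0$, then $m_j\ge2$, and \eqref{eq:s} gives
$s\le\frac{\alpha-2}4<\rho$. It remains to apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rad}]
The eigenvalues of $\sK$ are $k^{2/\alpha}(m^2-\frac14)$, $m\in\mathbb Z$. None of them
vanishes, and $c_0=2^{-\alpha}k$. Since $\sB(\frac12,\rho)=\alpha\,\sB(\frac32,\rho)$, the
first term of \eqref{eq:exp} is \eqref{eq:EL}.

The shell $\mathcal G_r$ is an annulus of mean radius $\hat r=k^{-1/\alpha}r$. Thus
$\Lambda_1(r)$ is the lowest Dirichlet eigenvalue on $(-a,a)$ of
\[
-\partial_u^2-\frac1{4(\hat r+u)^2}
=-\partial_u^2-\frac1{4\hat r^2}+\frac u{2\hat r^3}-\frac{3u^2}{4\hat r^4}+O(\hat r^{-5}).
\]
In the state $a^{-1/2}\cos\frac{\pi u}{2a}$, the mean values of $u$ and $u^2$ are $0$ and
$a^2(\frac13-\frac2{\pi^2})$. The second-order correction is $O(\hat r^{-6})$. Hence
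\[
E_\infty-\Lambda_1(r)=\frac1{4\hat r^2}
+\Big(1-\frac6{\pi^2}\Big)\frac{a^2}{4\hat r^4}+O(\hat r^{-5}),
\]
and \eqref{eq:cl} gives $c_1=2\alpha(1-\frac6{\pi^2})c_0$, that is,
$c_1a^2/(2\pi)=\mathsf c$. The three cases now follow from \eqref{eq:exp}. For $\alpha=2$,
inverting $\NE=\frac k{8\sqrt E}+O(1)$ gives the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}\,{\rm(i)}]
We have shown that $\NE<\infty$ for all small $E>0$, so there is no essential spectrum
below $E_\infty$. The differential expression associated with \eqref{eq:q} differs from
$-\partial_z^2-\partial_u^2-E_\infty$ by a second-order expression whose coefficients tend
to zero as $z\to\infty$. Let $0\ne\vartheta\in C_0^\infty(1,2)$ and $\xi\in\R$. As
$s\to\infty$, the functions $s^{-1/2}\vartheta(z/s)e^{\ii\xi z}\cos\frac{\pi u}{2a}$
therefore yield a singular sequence for $\sH$ at $E_\infty+\xi^2$.
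\end{proof}

\section{Discussion}
For $d=2$ the leading coefficient satisfies an isoperimetric inequality, by the argument
used for cones in \cite{OP}. A constant trial function and the Cauchy--Schwarz inequality
give
\[
\mu_1\le-\frac1{4|\Gamma|}\int_\Gamma\kappa_1^2\le-\frac{\pi^2}{|\Gamma|^2}.
\]
Hence $c_0\ge(\pi/|\Gamma|)^\alpha$, with equality exactly for circles.

For an elliptic paraboloid, Theorem~\ref{thm:exp} gives
\[
\NE=\frac1{2\sqrt E}\sum_{\mu_j<0}|\mu_j|+O(1)
\]
unless $\sK$ has a kernel, in which case a multiple of $|\ln E|$ has to be allowed. A
kernel does occur for some ellipses. Indeed, $\mu_2>0$ for a circle. For a very flat
ellipse $\mu_2<0$, as one sees from two disjointly supported cut-off functions around the
sharp vertices, near which $\int\kappa_1^2$ is large. By continuity, $\mu_2$ vanishes at
some eccentricity. Our proof determines $\tau$ through a system with constant
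coefficients, but we have not evaluated it in such an example.

The proof needs $\sigma\to0$, so it does not cover cones. Still, for $\alpha=1$ only the
logarithmic term of \eqref{eq:exp} would survive. For the circular cone $z=k|x|$ it equals
$\frac k{4\pi}|\ln E|$, in agreement with \cite{DOR}. In this formal sense the conical law
is the first of the logarithmic terms that appear at odd integer values of $\alpha$.

\appendix
\section{Construction of the low modes}\label{app}
We prove Lemma~\ref{lem:modes} by degenerate Rayleigh--Schr\"odinger perturbation theory.
Let $\chi(u)=a^{-1/2}\cos\frac{\pi u}{2a}$, let $\Pi$ be the orthogonal projection onto
$L^2(\Gamma)\otimes\chi$, and put $\Pi^\perp:=I-\Pi$. The operator
$\sA_0=-\partial_u^2-E_\infty$ vanishes on the range of $\Pi$ and is at least $3E_\infty$ on
the range of $\Pi^\perp$. Choose real orthonormal eigenfunctions
$\varphi_1,\dots,\varphi_n$ of $\sK$ for $\mu_1,\dots,\mu_n$. Let $\sum_lv^l\sK^{(l)}$ be the
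Taylor series of $\sK_v$.

\smallskip\noindent\emph{Step 1: formal series.}
We look for a row of $n$ functions $\Phi=\sum_k\eps^k\Phi_k$, vanishing at $u=\pm a$, and a
matrix $\Theta=\sum_k\eps^k\Theta_k$ such that $\sA_\eps\Phi=\eps^2\Phi\Theta$. Start from
\[
\Phi_0=(\varphi_1\chi,\dots,\varphi_n\chi),\qquad\Theta_0=\diag(\mu_j),\qquad
\Pi^\perp\Phi_1=\Pi^\perp\Phi_2=0,
\]
and require the entries of $\Phi_k$, $k\ge1$, to be orthogonal to those of $\Phi_0$. The
remaining equations are
\begin{equation}\label{eq:rec}
\sA_0\Phi_{k+2}+\sum_{l=0}^k\big(u^l\sK^{(l)}\Phi_{k-l}-\Phi_{k-l}\Theta_l\big)=0,
\qquad k\ge1 .
\end{equation}
Applying $\Pi$ to the $j$-th entry of \eqref{eq:rec} prescribes
\[
(\sK-\mu_j)\Pi\Phi_{k,j}-\sum_i(\Theta_k)_{ij}\varphi_i\chi
\]
in terms of $\Phi_l$ and $\Theta_l$ with $l<k$. Since $\sK-\mu_j$ is invertible on
$\{\varphi_1,\dots,\varphi_n\}^\perp$, this determines $\Theta_k$ and $\Pi\Phi_k$ uniquely.
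Applying $\Pi^\perp$ to \eqref{eq:rec} then determines $\Pi^\perp\Phi_{k+2}$. All these
functions are real and smooth on $\overline M$, by elliptic regularity on $\Gamma$ and on
the interval. The equations are invariant under $(\eps,u)\mapsto(-\eps,-u)$. By uniqueness,
$\Phi_k$ has parity $(-1)^k$ in $u$, and $\Theta_k=0$ for odd $k$.

\smallskip\noindent\emph{Step 2: proof of {\rm(i)}.}
Truncate both series at order $N$. The Gram matrix $Q=I+O(\eps^2)$ of $\Phi$ is an even
polynomial in $\eps$. The row $\hat\Phi:=\Phi Q^{-1/2}$ is orthonormal and satisfies
\[
\sA_\eps\hat\Phi=\eps^2\hat\Phi\,Q^{1/2}\Theta Q^{-1/2}+O(\eps^N).
\]
Hence $\sA_\eps\hat\Phi=\eps^2\hat\Phi\hat\Theta+O(\eps^N)$, where
$\hat\Theta_{ij}:=\eps^{-2}\fr a_\eps[\hat\Phi_i,\hat\Phi_j]$. The matrix $\hat\Theta$ is real
symmetric, analytic and even in $\eps$, and $\hat\Theta(0)=\Theta_0$. By Rellich's theorem
\cite[\S II.6]{Ka}, it has eigenvalues and real orthonormal eigenvectors that are analytic
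in $x=\eps^2$. Denote these eigenvalues by $\ell_j(x)/x$, and let $e_j$ be the
corresponding linear combinations of the entries of $\hat\Phi$. This gives (i).

\smallskip\noindent\emph{Step 3: proof of {\rm(ii)}.}
We also write $\fr k_0$ for the form of $\sK\otimes I$ in $L^2(M)$. The coefficients of
$\fr k_v-\fr k_0$ are $O(|v|)$, so
\[
\eps^{-2}\fr a_\eps[\varphi]\ge\fr k_0[\Pi\varphi]+\fr k_0[\Pi^\perp\varphi]
+3E_\infty\eps^{-2}\|\Pi^\perp\varphi\|^2-C\eps\|\varphi\|_1^2 .
\]
For small $\eps$, the second and third terms on the right together are at least
$\|\Pi^\perp\varphi\|_1^2$. Since $\mu_{n+1}>0$, we have
\[
\fr k_0[\Pi\varphi]\ge c\|\Pi\varphi\|_1^2-C\sum_{j\le n}\langle\varphi,\varphi_j\chi\rangle^2 .
\]
If $\varphi$ is orthogonal to all $e_j$, then it is orthogonal to the entries of
$\Phi=\Phi_0+O(\eps)$, and the last sum is $O(\eps^2)\|\varphi\|^2$. Since
$\|\varphi\|_1^2=\|\Pi\varphi\|_1^2+\|\Pi^\perp\varphi\|_1^2$, assertion (ii) follows for
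small $\eps$. \qed

\end{document}
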